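\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem*{nota}{Notation}

\newcommand{\N}{\mathbf N}
\newcommand{\Z}{\mathbf Z}
\newcommand{\out}[1]{\operatorname{Out}(#1)}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{A direct construction of automorphisms with exotic growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Coulon's theorem on outer automorphisms with exotic growth.
The group is defined by an explicit presentation, the automorphism shifts its generators, and the only result we quote is Greendlinger's lemma.
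The argument needs no computability assumption, and it determines the growth itself rather than its logarithm.
\end{abstract}

%
\section{Introduction}
%

\paragraph{Growth of outer automorphisms.}
Fix a group $G$ together with a finite generating set.
For a conjugacy class $c$ of $G$, let $\norm c$ be the least word length of an element of $c$.
The growth of an outer automorphism $\Phi \in \out G$ is recorded by the maps $n \mapsto \norm{\Phi^n(c)}$.
Two non-negative functions $f_1,f_2$ on $\Z$ are called \emph{equivalent} if $f_1 \leq Cf_2 + C$ and $f_2 \leq Cf_1 + C$ for some $C>0$.

In familiar groups only a few behaviors occur.
If $G$ is free \cite{Levitt}, or more generally toral relatively hyperbolic \cite{CHHL}, then $\norm{\Phi^n(c)}$ grows like $n^d\mu^n$ as $n \to +\infty$, where $d \in \N$ and $\mu \geq 1$ is an algebraic integer.
Coulon \cite{Coulon} discovered that no such classification holds for arbitrary finitely generated groups.

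\paragraph{Main results.}
The purpose of this note is to give a simpler proof of his theorem, which is phrased in terms of length functions.

\begin{defi}
A map $L \colon \Z \to \N$ is a \emph{length function} if it is even and subadditive, vanishes exactly at $0$, and satisfies $\#\{n : L(n) \leq \ell\} \leq \lambda^\ell$ for some $\lambda > 0$ and all $\ell \in \N$.
\end{defi}

\begin{theo}
\label{res: growth types}
For every finite set $\mathcal L$ of length functions on $\Z$, one can find a finitely generated group $G$ and $\Phi \in \out G$ such that the functions $T_c(n) = \ln \norm{\Phi^n(c)}$, where $c$ ranges over the non-trivial conjugacy classes of $G$, behave as follows.
\begin{enumerate}
\item Each $T_c$ is equivalent to the sum of a non-empty subset of $\mathcal L$.
\item Each $L \in \mathcal L$ is equivalent to some $T_c$.
\end{enumerate}
\end{theo}

This is the main result of \cite{Coulon}, where the elements of $\mathcal L$ are moreover assumed to be computable.
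We obtain it by taking $f = 2^L$ in the next statement, in which no logarithm appears.

\begin{theo}
\label{res: exact growth}
Let $f \colon \Z \to \N \setminus \{0\}$ be a map such that
\begin{itemize}
\item[\rm (F1)] $f(k+n) \leq f(k)f(n)$ for all $k,n \in \Z$;
\item[\rm (F2)] $\#\{n : f(n) \leq \ell\} \leq \lambda^\ell$ for some $\lambda \geq 1$ and all $\ell \in \N$.
\end{itemize}
Then there are a non-trivial finitely generated group $G$ and $\Phi \in \out G$ such that each non-trivial conjugacy class $c$ of $G$ admits a constant $C \geq 1$ with
\begin{equation*}
C^{-1} f(n) \leq \norm{\Phi^n(c)} \leq C f(n) \quad \text{for all } n \in \Z.
\end{equation*}
\end{theo}

\paragraph{Strategy.}
The proof in \cite{Coulon} has three stages.
Ol'shanski\u\i's refinement of the Higman embedding theorem \cite{Ol97} turns $L$ into a distorted element of a finitely presented group.
The Rips construction \cite{Rips} turns this element into an outer automorphism of a normal subgroup of a hyperbolic group.
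Its growth is then bounded from below using axes and exponential divergence.
A simpler construction, due to Bridson, is described by Fioravanti \cite[Example~2.8]{Fioravanti}.
It also starts from Ol'shanski\u\i's embeddings, and only yields polynomially bounded growth.

We use neither an embedding theorem nor hyperbolic geometry.
Our group is generated by copies of a finite alphabet, one for each \emph{level} $k \in \Z$, and $\Phi$ shifts the levels.
The relations express each letter of level $k+n$ as a small cancellation word of level $k$ whose length is comparable to $f(n)$.
This gives finite generation and the upper bound at once.
For the lower bound we assign the weight $f(k)$ to the letters of level $k$ and make two observations.
\begin{enumerate}
\item A word of least weight in a conjugacy class cannot contain most of a relator (Lemma~\ref{res: lightest}).
\item Two conjugate words with the latter property have a level in common (Lemma~\ref{res: common level}).
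\end{enumerate}
Hence a lightest word for $\Phi^n(c)$ has a letter whose level is close to $n$.
That letter alone weighs about $f(n)$.

Several ideas are borrowed.
Making conjugates of generators equal to long small cancellation words is Rips' device \cite{Rips}, first applied to this problem by Coulon.
Encoding a function in the lengths of such words, with a bound like (F2) to ensure that there are enough of them, comes from Ol'shanski\u\i\ \cite{Ol97,Ol99}.
Lemma~\ref{res: common level} is a variation on the classical treatment of conjugacy in small cancellation groups \cite{Greendlinger}, \cite[Chapter~V, \S5]{LS}.
The passage from one length function to several, by a direct product, is taken from \cite{Coulon}.

%
\section{Exploiting a shift-invariant presentation}
%
\label{sec: presentation}

\begin{nota}
A word over a set $X$ is a finite string of letters from $X \cup X^{-1}$.
It is \emph{positive} if all its letters lie in $X$.
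The number of letters of a word $w$ is denoted by $\abs w$.
\end{nota}

Here is the one external result that we need.
The sets $X$ and $R$ may be infinite.

\begin{theo}[Greendlinger's lemma \cite{Greendlinger}, {\cite[Chapter~V, Theorem~4.4]{LS}}]
\label{res: greendlinger}
Let $R$ be a set of non-empty cyclically reduced words over $X$, closed under inversion and cyclic permutation, and let $0 < \varepsilon \leq 1/6$.
Suppose that every common prefix of two distinct words $r,r' \in R$ has length less than $\varepsilon\abs r$.
Then every non-empty reduced word which is trivial in $\langle X \mid R\rangle$ contains a prefix $s$ of some $r \in R$ with $\abs s > (1-3\varepsilon)\abs r$.
\end{theo}

Throughout this section $f$ is a map satisfying (F1) and (F2).
Let $A = \{a_1, \dots, a_{100}, b_0, b_1\}$, and let $D$ be an integer with $2^D \geq 102\lambda$.
For each $\ell \geq 1$ there are at most $102\lambda^\ell \leq 2^{D\ell}$ pairs $(z,n) \in A \times \Z$ with $f(n) = \ell$.
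We can therefore choose \emph{pairwise distinct} positive words $\sigma(z,n)$ over $\{b_0,b_1\}$ such that $\abs{\sigma(z,n)} = Df(n)$.
Put
\begin{equation*}
W(z,n) = a_1\sigma\, a_2\sigma \cdots a_{100}\sigma, \quad \text{where } \sigma = \sigma(z,n).
\end{equation*}
Let $X = A \times \Z$.
The letters from $A \times \{k\}$ and their inverses have \emph{level} $k$.
If $w$ is a word over $A$, then $w[k]$ stands for its copy at level $k$.
Our group is
\begin{equation}
\label{eqn: presentation}
G = \bigl\langle\, X \bigm| z[k+n]\, W(z,n)[k], \quad z \in A,\ k \in \Z,\ n \in \Z\setminus\{0\} \,\bigr\rangle.
\end{equation}
The shift $\phi \colon z[k] \mapsto z[k+1]$ permutes the relators.
It thus defines an automorphism of $G$, whose outer class we call $\Phi$.

Give every letter of level $k$ the \emph{weight} $f(k)$, and let $\omega(w)$ be the sum of the weights of the letters of a word $w$.
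For a conjugacy class $c$ of $G$, let $\omega(c)$ be the least weight of a word representing an element of $c$.
A word achieving this minimum is a \emph{lightest word} for $c$.
The rest of this section is devoted to the following estimate.

\begin{prop}
\label{res: weight growth}
The group $G$ is non-trivial.
For every non-trivial conjugacy class $c$ of $G$ there is $M \geq 1$ such that
\begin{equation*}
M^{-1} f(n) \leq \omega(\Phi^n(c)) \leq \omega(c) f(n) \quad \text{for all } n \in \Z.
\end{equation*}
\end{prop}

Let $R$ consist of all cyclic permutations of the relators in \eqref{eqn: presentation} and of their inverses.
A word $r \in R$ with parameters $(z,k,n)$ has three evident properties.
\begin{itemize}
\item[(R1)] Either $r$ or $r^{-1}$ is positive.
\item[(R2)] One letter of $r$ has level $k+n \neq k$, and all the others have level $k$.
\item[(R3)] $\abs r = 100(Df(n)+1)+1$. In particular $\abs r > 100(f(n)+1)$.
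\end{itemize}

\begin{lemm}
\label{res: small cancellation}
Every non-empty reduced word which is trivial in $G$ has a subword $s$ such that some $r \in R$ can be written $r = st$ with $\abs t < \abs r/10$.
\end{lemm}

\begin{proof}
It is enough to check the hypothesis of Theorem~\ref{res: greendlinger} for $\varepsilon = 3/100$.
Let $r,r' \in R$, with parameters $(z,k,n)$ and $(z',k',n')$, have a common prefix $p$ with $\abs p \geq \varepsilon \abs r$.
Write $\sigma = \sigma(z,n)$ and $m = \abs\sigma + 1$, so that $\abs r = 100m+1$ and $\abs p \geq 3m+1$.
We assume that $r$ and $r'$ are positive, the other case being symmetric.

The words $(a_i\sigma a_{i+1})[k]$, for $1 \leq i \leq 99$, have length $m+1$, and their consecutive starting points around the cyclic word $r$ are at most $2m+1$ apart.
So one of them occurs in $p$, hence in $r'$.
By (R2) this occurrence lies in $W(z',n')[k']$.
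It follows that $k' = k$ and $\sigma(z',n') = \sigma$, whence $(z',n') = (z,n)$.
Thus $r$ and $r'$ are cyclic permutations of the same relator.
The letter $a_i[k]$ appears only once in this relator, and it has the same position in $r$ and in $r'$.
Therefore $r = r'$.
\end{proof}

Call a word \emph{taut} if it is non-empty and cyclically reduced, and none of its cyclic permutations contains a subword $s$ of some $r \in R$ with $\abs s > 2\abs r/3$.
This notion does not involve weights.
It is preserved by inversion, by cyclic permutation and by the shift.

\begin{lemm}
\label{res: lightest}
A lightest word for a non-trivial conjugacy class is taut.
\end{lemm}

\begin{proof}
Such a word is non-empty and cyclically reduced, and its cyclic permutations are lightest words too.
Suppose that one of them contains $s$, where $r = st \in R$ has parameters $(z,k,n)$ and $\abs s > 2\abs r/3$.
Then $\abs s - \abs t > \abs r/3 > f(n)+1$ by (R3).
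Using (R2) and (F1) we get
\begin{equation*}
\omega(t) \leq \abs t f(k) + f(k+n) \leq \bigl(\abs t + f(n)\bigr) f(k) < \bigl(\abs s - 1\bigr) f(k) \leq \omega(s).
\end{equation*}
Replacing $s$ by $t^{-1}$ lowers the weight without changing the element of $G$, a contradiction.
\end{proof}

\begin{lemm}
\label{res: common level}
If two taut words $u$ and $v$ are conjugate in $G$, then some level occurs in both.
\end{lemm}

\begin{proof}
Suppose that no level does.
Replace $u$ and $v$ by cyclic permutations and pick a word $g$ with $gug^{-1} = v$ in $G$, in such a way that $\abs g$ is minimal over all these choices.
We observe the following.
\begin{itemize}
\item[$(*)$] If $x$ is a suffix of $v^{\pm1}$ and $y$ is a prefix of $u^{\pm1}$ (possibly empty), then $xgy$ is not equal in $G$ to a word shorter than $g$.
\end{itemize}
Indeed, $xgy$ conjugates $y^{-1}uy$ to $xvx^{-1}$, and these two words reduce to cyclic permutations of $u$ and $v$.

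The word $v^{-1}gug^{-1}$ is non-empty and trivial in $G$.
It is also reduced: this follows from $(*)$ if $g$ is non-empty, and from the absence of a common level otherwise.
Let $s$ and $r = st$ be given by Lemma~\ref{res: small cancellation}.
The subword $s$ cannot meet both $g$ and $g^{-1}$, for it would then contain the last letter of $g$ and its inverse, contrary to (R1).
So $s$ lies in $v^{-1}gu$ or in $ug^{-1}$.
In the second case we replace $(s,t)$ by $(s^{-1},t^{-1})$, and $r$ by $s^{-1}t^{-1} \in R$.
In both cases $s$ is now a subword of $v^{-1}gu^{\pm1}$.
Write $s = xhy$, where $x$, $h$ and $y$ are the possibly empty parts of $s$ lying in $v^{-1}$, $g$ and $u^{\pm1}$ respectively.

We claim that $\abs h \leq \abs t$.
We may assume that $h$ is non-empty.
Then $x$ is a suffix of $v^{-1}$, $y$ is a prefix of $u^{\pm1}$, and $xgy$ contains $s$.
Substituting $t^{-1}$ for $s$ in $xgy$ gives a word of length $\abs g - \abs h + \abs t$, so the claim follows from $(*)$.

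Since $x$ and $y$ have no common level, (R2) shows that one of them has at most one letter.
The other has at most $2\abs r/3$ letters, because $u$ and $v$ are taut.
Consequently
\begin{equation*}
\abs r = \bigl(\abs x + \abs y\bigr) + \bigl(\abs h + \abs t\bigr) \leq 1 + \frac 23\abs r + \frac 15\abs r.
\end{equation*}
This forces $\abs r < 8$, which contradicts (R3).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{res: weight growth}]
The one-letter words $a_1[0]$ and $a_1[1]$ are taut.
By Lemma~\ref{res: common level} they are not conjugate, so $G$ is non-trivial.

Fix a lightest word $u$ for $c$.
Let $M$ be the maximum of $f(-k)$ over the finitely many levels $k$ occurring in $u$.
Let $n \in \Z$.
The shifted word $\phi^n(u)$ represents $\Phi^n(c)$, and by (F1) its weight is at most $f(n)\omega(u)$.
This is the upper bound.

Now let $v$ be a lightest word for $\Phi^n(c)$.
By Lemma~\ref{res: lightest} the words $u$ and $v$ are taut, and hence so is $\phi^n(u)$.
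By Lemma~\ref{res: common level}, $v$ has a letter of level $n+k$, where $k$ is a level occurring in $u$.
Thus
\begin{equation*}
f(n) \leq f(n+k)f(-k) \leq M\omega(v) = M\omega(\Phi^n(c)). \qedhere
\end{equation*}
\end{proof}

%
\section{Applications}
%

\paragraph{Exotic growth.}
It only remains to compare weights with a word metric.

\begin{proof}[Proof of Theorem~\ref{res: exact growth}]
Let $G$ and $\Phi$ be as in Section~\ref{sec: presentation}, and let $S = A \times \{0\}$.
The relators with $k = 0$ show that every letter $z[n]$ is equal in $G$ to a word over $S$ of length at most $100(Df(n)+1) \leq 200Df(n)$.
In particular, the finite set $S$ generates $G$.
In the other direction, a word $w$ over $S$ has weight $f(0)\abs w$.
So for the word metric defined by $S$, every conjugacy class $c$ satisfies
\begin{equation}
\label{eqn: comparison}
\omega(c)/f(0) \leq \norm c \leq 200D\,\omega(c).
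\end{equation}
We conclude by Proposition~\ref{res: weight growth}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{res: growth types}]
Let $\mathcal L = \{L_1, \dots, L_d\}$.
The map $2^{L_i}$ satisfies (F1) because $L_i$ is subadditive, and (F2) because $2^{L_i} \geq L_i$.
Let $(G_i,\Phi_i)$ be the pair that Theorem~\ref{res: exact growth} attaches to it.
Take $G = G_1 \times \dots \times G_d$, generated by the union of the generating sets of the factors, and $\Phi = \Phi_1 \times \dots \times \Phi_d$.
A non-trivial conjugacy class of $G$ has the form $c = c_1 \times \dots \times c_d$, where the set $I$ of indices $i$ for which $c_i$ is non-trivial is non-empty.
We have $\norm{\Phi^n(c)} = \sum_{i \in I}\norm{\Phi_i^n(c_i)}$, and therefore
\begin{equation*}
T_c(n) = (\ln 2)\max_{i \in I} L_i(n) + O(1).
\end{equation*}
This function is equivalent to $\sum_{i \in I} L_i$, which proves the first assertion.
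Since $G_i$ is non-trivial, some class $c$ has $I = \{i\}$, which proves the second.
\end{proof}

\paragraph{Complements.}
The remarks below are not needed for the proofs above.

\begin{rema}
Property (F1) survives rounding up to an integer.
Hence Theorem~\ref{res: exact growth} realizes the growth types $(1+\abs n)^\alpha$, $\exp(\abs n^\beta)$ and $\mu^{\abs n}$ for all real numbers $\alpha > 0$, $\beta \in (0,1)$ and $\mu > 1$.
In particular, the stretch factor $\sup_c \limsup_{n \to +\infty} \norm{\Phi^n(c)}^{1/n}$ can be transcendental.
This gives a negative answer to the version of \cite[Question~2.7(5)]{Fioravanti} for finitely generated groups.
It says nothing about finitely presented groups.
\end{rema}

\begin{rema}
One may replace $\Z$ by any finitely generated group $Q$.
Use the relators $z[pq]\,W(z,q)[p]$ with $p,q \in Q$ and $q \neq 1$, and let $Q$ act on the levels by left translation.
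Up to notation, the proofs of Proposition~\ref{res: weight growth} and of \eqref{eqn: comparison} are unchanged.
For $f(q) = 2^{\abs q_Q}$, where $\abs q_Q$ is the word length, they give
\begin{equation*}
\ln \sup_{c \neq \{1\}} \frac{\norm{q \cdot c}}{\norm c} = (\ln 2)\abs q_Q + O(1).
\end{equation*}
In other words, $Q \to \out G$ is a quasi-isometric embedding for the Lipschitz metric of \cite{Coulon}.
\end{rema}

\begin{rema}
Coulon's method has the advantage that it can be combined with known refinements of the Rips construction.
In this way he obtains examples which are linear, or which have property (T).
Using the refinement of Bumagin and Wise \cite{BW}, he also proves a second theorem: every finitely presented group is quasi-isometric to the whole of some $\out G$ with its Lipschitz metric.
We do not reprove these additional results.
\end{rema}

\end{document}
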